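\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem*{problem}{Problem}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mult}{\operatorname{mult}}

\title[Exceptional log del Pezzo surfaces]{Classification of exceptional log del Pezzo surfaces with a discrepancy less than $-5/6$}
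\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the exceptional log del Pezzo surfaces that have a divisor of discrepancy less than $-5/6$, up to crepant birational equivalence of a complement. When $-(K_X+D)$ is big, we give a normal form with no assumption on the discrepancies.
\end{abstract}
\maketitle

\section*{\bf Introduction}

A plt blow-up attaches to a three-dimensional klt singularity a log del Pezzo surface $(X,D)$, whose complements lift to the singularity. With standard coefficients, a nonexceptional surface has a complement of index $1,2,3,4$ or $6$. An exceptional one may need a larger index, but it is subject to strong restrictions \cite{Sh}, \cite{PrLect}. This leads to the following problem.

\begin{problem}
Classify the exceptional log del Pezzo surfaces.
\end{problem}

Let $\delta(X,D)$ be the number of divisors on or over $X$ with discrepancy at most $-6/7$. Shokurov proved that $\delta\le2$ for an exceptional surface and settled the case $\delta=2$ \cite[\S5]{Sh}. Kudryavtsev settled the case $\delta=1$ \cite[Theorem 2.1]{Kud}. He showed that, after at most one extraction, the surface contracts to a pair of Picard number one from a list of 56 cases, many of them with subcases.

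Later results treat special classes. Cheltsov, Park and Shramov studied quasi-smooth hypersurfaces \cite{CPS}. Liu and Shokurov listed the exceptional del Pezzo surfaces without boundary that are not $\frac1{11}$-log terminal \cite{LS}. Loginov proved the bound 66 for the complement index, conjectured in \cite{Kud}, and found the pairs that attain it \cite{Log}. Surfaces of Picard number one without boundary are the subject of \cite{KeM} and \cite{Lac}. To our knowledge, the general classification has not been carried past $-6/7$.

We prove two theorems. Theorem \ref{main} replaces ``at most $-6/7$'' by ``less than $-5/6$'' and allows any number of such divisors. It therefore covers $\delta=1$, $\delta=2$ and a part of $\delta=0$. It says that a complement of $(X,D)$ is crepant to a quotient of an explicit weighted hypersurface. The list consists of Weierstrass equations, 23 further systems of weights, and four types with two varying coefficients. All entries occur, and Corollary \ref{all} recovers the surfaces themselves from the list. The value $5/6$ is where the reduction to Picard number one stops being true (Remark \ref{sharp}).

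Theorem \ref{general} makes no assumption on $\delta$ and allows arbitrary coefficients $\ge1/2$. Apart from two special types, it says that a complement is crepant to a quotient of $\CC^3$ or of an isolated compound Du Val point. This is a normal form and not a table. When all discrepancies are at least $-5/6$ we do not enumerate the weights, so the problem above is not solved completely.

The proof differs from that of \cite{Kud}. We pass to a Gorenstein canonical cone over the surface and replace it by a chart of its crepant terminalization. Some ingredients are borrowed. The reduction to Picard number one is Shokurov's \cite[\S\S4--5]{Sh}. The role of $5/6$ was made clear by Prokhorov \cite{Pr}. The theory of terminalizations is Reid's \cite{Reid}. Our enumeration of weights is close to Kuwata's computation of thresholds in $\CC^3$ \cite{Kuw}. Cyclic covers and crepant models of complements are also used in \cite{Log}.

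Section 1 contains the preliminaries, and \S2 the theorems with their consequences. In \S3 we construct the cone and prove Theorem \ref{general}. The proof of Theorem \ref{main} is completed in \S\S4--6.

\section{\bf Preliminary facts}

We work over $\CC$, and all divisors have rational coefficients. We use freely the minimal model program, abundance for surfaces and inversion of adjunction \cite{KM}, \cite{Kol}.

\subsection{} {\it Notation.}
The numbers $1-1/m$ with $m\in\ZZ_{>0}\cup\{\infty\}$ are {\it standard}. The numbers in $(5/6,1)$ are {\it large}, and so are the components of a boundary that have such coefficients. The set of numbers that are standard or large is denoted by $\Phi$. We obtain $D^\sharp$ from $D$ by replacing every large coefficient by 1. We write $\mu\in f$ if the monomial $\mu$ occurs in the polynomial $f$.

\begin{definition}
Let $(X,D)$ be a projective surface pair. A {\it $\QQ$-complement} is a divisor $D^+\ge D$ such that $(X,D^+)$ is lc and $K_X+D^+\sim_\QQ0$. The pair is {\it exceptional} if $\QQ$-complements exist and all of them are klt. It is a {\it log del Pezzo surface} if $-(K_X+D)$ is nef, a $\QQ$-complement exists, and all nonzero coefficients of $D$ are at least $1/2$.
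\end{definition}

In \cite{Kud} the coefficients are required to be standard or at least $6/7$. If $(X,D)$ is exceptional, then every $D''\ge D$ with $K_X+D''\sim_\QQ0$ is klt. Otherwise some convex combination of $D''$ and $D^+$ would be a non-klt $\QQ$-complement.

\begin{definition}
A {\it CY pair} is a projective klt surface pair $(S,\Delta)$ with $\Delta\ge0$ and $K_S+\Delta\sim_\QQ0$. Two CY pairs are {\it crepant} if some birational map between them preserves all discrepancies. The {\it terminal model} of a CY pair is obtained by extracting all exceptional divisors of discrepancy $\le0$.
\end{definition}

Every curve on a CY pair has discrepancy $\le0$. Hence the terminal model depends only on the crepant class, and the members of the class are exactly its birational contractions.

The next two lemmas are well known, cf. \cite{Pr}, \cite{PrLect}.

\begin{lemma}\label{line}
If finitely many numbers from $\Phi$ have sum $2$, then none of them is large.
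\end{lemma}
\begin{proof}
Suppose that one is large. The remaining nonzero numbers are at least $1/2$, and their sum lies in $(1,7/6)$. So there are two of them, both less than $2/3$. Then both are $1/2$, a contradiction.
\end{proof}

\begin{lemma}\label{local}
Let $(V,B+\sum b_iC_i)$ be an lc surface pair, where $B$ has standard coefficients less than $1$ and $5/6<b_i\le1$. Let $P\in C=\sum C_i$. Near $P$, the pair $(V,B)$ is the quotient of $(\CC^2,0)$ by a finite group, and the preimage of $C$ is smooth or has a node. In particular, $(V,B+C)$ is lc at $P$.
\end{lemma}
\begin{proof}
The pair $(V,B)$ is klt at $P$ and has standard coefficients, so it is such a quotient. The preimage of $C$ has lc threshold greater than $5/6$. A point of multiplicity at least 3 has threshold at most $2/3$, and a point of type $A_k$ has threshold $\frac12+\frac1{k+1}$.
\end{proof}

In this situation, consider the different of $B+\sum_{i\ge2}\beta_iC_i$ on the normalization of $C_1$, where $0\le\beta_i\le1$. Its coefficient over $P$ is standard (possibly 1), unless another component $C_i$ passes through $P$. In that case the coefficient is
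\begin{equation}\label{diff}
1-(1-\beta_i)/r,
\end{equation}
where $r$ is the order of the group.

\begin{proposition}\label{crit}
Let $X$ be a $\QQ$-factorial projective surface and $D$ a boundary with coefficients in $\Phi$ that has a $\QQ$-complement. If $-(K_X+D^\sharp)$ is not pseudoeffective, then $(X,D)$ is exceptional.
\end{proposition}
\begin{proof}
Suppose that $\Theta$ is a non-klt $\QQ$-complement, and let $(X',\Theta')$ be a dlt modification of $(X,\Theta)$. Let $D_0$ be the maximum of $\lfloor\Theta'\rfloor$ and the proper transform of $D$. Put $D_1=D_0^\sharp$ and $D_s=(1-s)D_0+sD_1$.

For small $\eta>0$ the boundary $\Theta'+\eta(\Theta'-D_1)$ is dlt, so we can run the MMP for $-(K+D_1)$. This divisor is not pseudoeffective, so we arrive at a Mori fibre space $S\to Z$. On every model $D_0\le\Theta'$ is lc, and then $D_1$ is lc by Lemma \ref{local}. Hence no component of $\lfloor D_1\rfloor$ is contracted, since it would acquire discrepancy less than $-1$.

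On a general fibre $K+D_0$ is nonpositive and $K+D_1$ is positive. So $K+D_s$ is numerically trivial there for some $s\in[0,1)$, and some large component of $D_s$ is ample over $Z$. If $Z$ is a curve, this contradicts Lemma \ref{line}. If $Z$ is a point, take a component $E$ of $\lfloor D_0\rfloor$. It meets the large component. By \eqref{diff}, adjunction to $E$ again contradicts Lemma \ref{line}.
\end{proof}

\begin{definition}\label{cone}
A {\it cone} consists of a normal affine threefold $Y$, a faithful action of a one-dimensional diagonalizable group $T$, and a divisor $\Delta_Y=\sum b_i\dv w_i$, where $b_i>0$ and the $w_i$ are nonconstant semi-invariants. We require the following.
\begin{enumerate}
\item The identity component $T^0=\CC^*$ grades $\mathcal O(Y)$ by nonnegative integers, with only constants in degree 0.
\item The canonical sheaf is generated by a semi-invariant form $\Omega$, and $\deg\Omega=\sum b_i\deg w_i$.
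\item The pair $(Y,\Delta_Y)$ is klt outside the vertex $0$.
\end{enumerate}
The {\it quotient pair} $(S,\Delta)$ has $S=(Y\setminus0)/T$. A curve on $S$ has coefficient $1-(1-c)/e$, where $c$ is the coefficient of $\Delta_Y$ along a divisor above it and $e$ is the order of the generic stabilizer of that divisor.
\end{definition}

Choose a homogeneous rational function $\tau$ of degree 1. Then $Y$ is birational to $\bigl((Y\setminus0)/T^0\bigr)\times\PP^1_\tau$, and
\begin{equation}\label{form}
\Omega\Big/\prod w_i^{b_i}=\theta\wedge\frac{d\tau}{\tau},
\end{equation}
where $\theta$ is a multivalued 2-form on the first factor. A power $\theta^N$ descends to $S$ and has divisor $-N\Delta$. Locally $(S,\Delta)$ is a finite quotient of a slice to a $T$-orbit, so it is a CY pair. We shall use three consequences of \eqref{form}.

\begin{enumerate}
\item[(A)] If two cones are related by a $T$-equivariant birational map that preserves $\Omega$ and the $w_i$ up to constants, then their quotient pairs are crepant.
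\item[(B)] The number $1+\ord_E\Omega-\sum b_i\ord_Ew_i$ is positive for every prime divisor $E$ of the field $\CC(Y)$, except that it vanishes for $\tau=0$ and $\tau=\infty$. The first of these is the valuation $v$ defined by the grading. The second has no centre on $Y$.
\item[(C)] Let $\Delta_Y=b\dv w$. Put $M=\{w=1\}$, and let $G\subset T$ be the stabilizer of $w$. Then $S$ is birational to $M/G$, and $\theta$ pulls back to a constant multiple of $\omega=\operatorname{Res}\,\Omega/(w-1)$. Thus the birational class of $(M,\omega,G)$ determines the crepant class of $(S,\Delta)$. Since this pair is klt, $\omega$ is regular on a smooth projective model of $M$.
\end{enumerate}

\section{\bf Classification theorems and corollaries}

We say that a CY pair has a {\it three-point ruling} if, on some smooth model, there is a $\PP^1$-fibration whose general fibre meets the crepant boundary in exactly three points. The general log fibres are then all isomorphic.

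\begin{theorem}\label{general}
Let $(X,D)$ be an exceptional log del Pezzo surface. Assume that $-(K_X+D)$ is big, or that some divisor has discrepancy less than $-1/2$. Then there is a $\QQ$-complement $D^+$ with one of the following properties.
\begin{enumerate}
\item The pair $(X,D^+)$ is crepant to the quotient pair of a cone $(U,\sum b_i\dv w_i)$ with all $b_i>1/2$. Here $U$ is $\CC^3$ or a hypersurface in $\CC^4$ with an isolated compound Du Val point, and $T$ acts diagonally. If $D$ has standard coefficients, then the sum has a single term.
\item The pair $(X,D^+)$ has a three-point ruling.
\item We have $D=0$, all discrepancies of $X$ are greater than $-1/2$, and $2(K_X+D^+)\sim0$.
\end{enumerate}
Conversely, every quotient pair as in $(1)$ is a $\QQ$-complement of an exceptional log del Pezzo surface with $-(K_X+D)$ ample.
\end{theorem}

\begin{definition}\label{adm}
Give $x,y,z$ positive integer weights $p_1,p_2,p_3$. Let $d,n$ be positive integers, and put $a=d-p_1-p_2-p_3$. A pair $(f,G)$ is {\it admissible} if the following conditions hold.
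\begin{enumerate}
\item We have $n>6a>0$ and $\gcd(a,n)=1$.
\item The polynomial $f=f_0+f_1+\cdots$ is irreducible, $f_j$ is quasihomogeneous of degree $d-jn$, and $f_0\ne0$.
\item $G$ is a finite cyclic group of diagonal matrices. It preserves $M=\{f=0\}$ and contains $\operatorname{diag}(\zeta^{p_1},\zeta^{p_2},\zeta^{p_3})$, where $\zeta=e^{2\pi i/n}$.
\item The surface $M$ has at worst Du Val singularities, and $f_0$ is {\it nodal}: the three plane curves obtained from $f_0=0$ by setting one variable equal to 1 are reduced and have at worst nodes.
\end{enumerate}
Give $w$ weight $n$, let $G$ fix $w$, and put
$$Y_f=\Big\{\sum w^jf_j=0\Big\}\subset\CC^4,\qquad \Delta_f=\Big(1-\frac an\Big)\dv w,\qquad T=G\cdot\CC^*.$$
\end{definition}

By Lemma \ref{regular} below, $(Y_f,\Delta_f)$ is a cone.

\begin{theorem}\label{main}
Let $(X,D)$ be an exceptional log del Pezzo surface with coefficients in $\Phi$. Assume that some divisor on or over $X$ has discrepancy less than $-5/6$. Then there is a $\QQ$-complement $D^+$ such that $(X,D^+)$ is crepant to the quotient pair of one of the following cones.

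\smallskip
{\bf 1)} The cone of an admissible pair with
$$f=x^2+y^3+A(z)y+B(z),\qquad (p_1,p_2,p_3;d)=(3k,2k,m;6k).$$
Here $k=a+m$, $m\in\{1,2,3,4,6\}$, $\gcd(a,m)=1$, and $n$ divides one of the numbers
$$4a+jm\quad(1\le j\le4),\qquad 6a+jm\quad(1\le j\le6).$$

{\bf 2)} The cone of an admissible pair with the numerical data in Table $1$.

\smallskip
{\bf 3)} A hypersurface in $\CC^4_{x,y,u,w}$ from Table $2$, with the divisor
$$(1-\ep_1)\dv u+(1-\ep_2)\dv w,\qquad 0<\ep_1,\ep_2<1/6.$$
Here $h$ is a quasihomogeneous polynomial such that the pair is klt outside the origin. The group $T$ is $\CC^*$, possibly extended in the second row by a diagonal involution.

\smallskip
All the listed numerical data occur. Each quotient pair is an exceptional log del Pezzo surface with coefficients in $\Phi$ and with a large component.
\end{theorem}

\begin{table}[ht]
\caption{}
\begin{tabular}{|l|c|l|l|}
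\hline
$(p_1,p_2,p_3;d)$ & $a$ & $n$ & an example of $f_0$\\
\hline
$(4,4,3;12)$ & 1 & $8,9,12$ & $x^3+y^3+z^4$\\
$(3,3,2;9)$ & 1 & $7,9$ & $x^3+y^3+xz^3$\\
$(5,5,3;15)$ & 2 & $15$ & $x^3+y^3+z^5$\\
\hline
$(10,5,4;20)$ & 1 & $7,8,10,11,12,15,16,20$ & $x^2+y^4+z^5$\\
$(6,3,2;12)$ & 1 & $7,8,9,10,12$ & $x^2+y^4+z^6$\\
$(14,7,4;28)$ & 3 & $20,28$ & $x^2+y^4+z^7$\\
$(4,2,1;8)$ & 1 & $7,8$ & $x^2+y^4+z^8$\\
$(18,9,4;36)$ & 5 & $32,36$ & $x^2+y^4+z^9$\\
$(10,5,2;20)$ & 3 & $20$ & $x^2+y^4+z^{10}$\\
$(22,11,4;44)$ & 7 & $44$ & $x^2+y^4+z^{11}$\\
$(8,4,3;16)$ & 1 & $7,8,9,10,12,13,16$ & $x^2+y^4+yz^4$\\
$(10,5,3;20)$ & 2 & $15,17$ & $x^2+y^4+yz^5$\\
$(14,7,3;28)$ & 4 & $25$ & $x^2+y^4+yz^7$\\
$(16,8,3;32)$ & 5 & $32$ & $x^2+y^4+yz^8$\\
\hline
$(5,2,2;10)$ & 1 & $8,10$ & $x^2+y^4z+z^5$\\
$(12,5,4;24)$ & 3 & $19,20$ & $x^2+y^4z+z^6$\\
$(16,7,4;32)$ & 5 & $32$ & $x^2+y^4z+z^8$\\
$(19,8,6;38)$ & 5 & $32,38$ & $x^2+y^4z+yz^5$\\
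$(23,10,6;46)$ & 7 & $46$ & $x^2+y^4z+yz^6$\\
\hline
$(15,6,5;30)$ & 4 & $25$ & $x^2+y^5+z^6$\\
$(35,14,10;70)$ & 11 & $70$ & $x^2+y^5+z^7$\\
$(25,10,8;50)$ & 7 & $50$ & $x^2+y^5+yz^5$\\
$(10,4,3;20)$ & 3 & $20$ & $x^2+y^5+y^2z^4$\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{}
\begin{tabular}{|l|l|l|l|}
\hline
equation & weights & $l$ & relation\\
\hline
$x^2+y^3+w+uh$ & $(3,2,l,6)$ & $1,2,3,4,6$ & $l\ep_1+6\ep_2=1$\\
$x^2+y^4+w+uh$ & $(2,1,l,4)$ & $3,4$ & $l\ep_1+4\ep_2=1$\\
$x^2+y^3+wy+uh$ & $(3,2,l,4)$ & $3,4$ & $l\ep_1+4\ep_2=1$\\
$x^2+y^5+w+uh$ & $(5,2,l,10)$ & $10$ & $l\ep_1+10\ep_2=3$\\
\hline
\end{tabular}
\end{table}

If the divisor in Theorem \ref{main} is not on $X$, we may extract it. Thus the next statement describes all the surfaces to which the theorem applies.

\begin{corollary}\label{all}
Let $(X,D)$ be a projective surface pair with coefficients in $\Phi$, with a large component, and with $-(K_X+D)$ nef. It is exceptional if and only if the following two conditions hold.
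\begin{enumerate}
\item There is a birational contraction $\pi\colon Z\to X$ with $D\le\pi_*\Delta_Z$, where $(Z,\Delta_Z)$ is the terminal model of a quotient pair from Theorem \ref{main}.
\item The divisor $-(K_X+D^\sharp)$ is not pseudoeffective.
\end{enumerate}
\end{corollary}
\begin{proof}
Sufficiency follows from Proposition \ref{crit}. If $(X,D)$ is exceptional, then (1) follows from Theorem \ref{main}. For (2), apply Proposition \ref{mmp} below to a large component. The divisor $K+D^\sharp$ is positive on a general fibre of the resulting Mori fibre space.
\end{proof}

\begin{remark}
Kudryavtsev lists models of Picard number one, whereas we list crepant classes, and we do not claim that our entries are pairwise inequivalent. Let $(S,tC+B)$ be a pair from his list, and raise $t$ to the value $b$ for which $K_S+bC+B\equiv0$. By Theorem \ref{main}, $(S,bC+B)$ is a contraction of one of our terminal models. By Proposition \ref{crit}, $(S,tC+B)$ is exceptional for all $t\in(5/6,b]$.
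\end{remark}

\begin{remark}\label{sharp}
Let $\Delta_0$ be a boundary on $\PP^1$ with coefficients $\frac12,\frac23,\frac56$. The product $(\PP^1,\Delta_0)\times(\PP^1,\Delta_0)$ is exceptional and has no birational contraction to Picard number one. The product $(\PP^1,\Delta_0)\times(\PP^1,0)$ shows that Proposition \ref{crit} fails if $5/6$ is counted as large.
\end{remark}

\begin{example}
Case 18--1 of \cite{Kud} is $\PP(3,4,5)$ with a curve of degree 13, and $b=12/13$. It corresponds to $f=x^2z+xy^2+yz^3-1$. Lemma \ref{weier} turns this into $x^2+y^3+yz+z^8$, which is case 1) with $(a,m,n)=(1,3,13)$.

The last row of Table 2 gives $(\PP^2,\frac12L_1+\frac45L_2+b_1L_3+b_2L_4)$, where the lines are in general position and $b_1+b_2=17/10$. For $b_1=b_2=17/20$ this pair has $\delta=0$.
\end{example}

\section{\bf Reduction to a terminal cone}

We begin with Shokurov's reduction, in the form that we need.

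\begin{proposition}\label{mmp}
Let $(X,D)$ be an exceptional log del Pezzo surface, and let $C$ be a divisor of discrepancy $-t<0$. Let $(X',D')\to(X,D)$ be the crepant extraction of $C$, or the identity if $C$ lies on $X$. Put $D_s=D'+(s-t)C$.

There are a birational contraction $g\colon X'\to S$, a Mori fibre space $S\to Z$ with $g_*C$ ample over $Z$, a number $b\in[t,1)$ and a $\QQ$-complement $D^+$ such that $(X,D^+)$ is crepant to $(S,g_*D_b+H)$. Here $H$ is effective and vertical, and $H=0$ if $Z$ is a point. If $-(K_X+D)$ is big, then $b>t$.
\end{proposition}
\begin{proof}
Let $\Theta$ be a $\QQ$-complement of the exceptional pair $(X',D')$. For small $\eta>0$ and $t\le s\le1$, the divisor $\Theta+\eta(\Theta-D_s)$ is a klt boundary. Its log canonical class is $-\eta(K+D_s)$, and this is nef for $s=t$. So we can run the MMP for $-(K+D_1)$ with scaling of $C$. We get numbers $t\le s_1\le s_2\le\dots<1$ such that, at step $i$, the divisor $-(K+D_{s_i})$ is nef and vanishes on the extremal ray, while $C$ is positive on the ray.

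Let $S$ be the last surface. Let $b$ be the last $s_i$ if $S$ is a Mori fibre space, and put $b=1$ otherwise. By abundance, $-(K_S+g_*D_b)\sim_\QQ H\ge0$. The divisor $K+D_b$ is nonnegative on each contracted ray. By the negativity lemma, the crepant pullback of $g_*D_b+H$ is therefore at least $D_b$. By exceptionality it is klt, so $b<1$ and $S$ is a Mori fibre space. We take its image on $X$ as $D^+$. If $b=t$, then $-(K_S+g_*D')$ is not big, and neither is $-(K_X+D)$.
\end{proof}

\subsection{}\label{constr} {\it The cone over a pair of Picard number one.}
Let $(S,\Delta)$ be a CY pair with $\rho(S)=1$ and
$$\Delta=\sum_{i=1}^kb_iC_i+B,\qquad k\ge1,\quad b_i>1/2,$$
where the $C_i$ are distinct curves not contained in $B$, and $B$ has standard coefficients. Let $\cS$ be the smooth orbifold defined by $(S,B)$. Let $\Lambda\subset\Pic\cS$ be the subgroup generated by $K_\cS$ and the $C_i$. It has rank one. Put
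$$R=\bigoplus_{L\in\Lambda}H^0(\cS,L),\qquad Y=\operatorname{Spec}R,\qquad T=\operatorname{Hom}(\Lambda,\CC^*),$$
and let $w_i\in R$ be the equation of $C_i$.

The variety $Y\setminus0$ is the coarse space of the $T$-torsor over $\cS$ defined by $\Lambda$. This torsor has no stabilizers in codimension one, because the generic stabilizer of a component of $B$ acts faithfully on $K_\cS$. Its canonical bundle is the pullback of $K_\cS\in\Lambda$, which has a tautological generator $\Omega$ of degree $-K_\cS$. Hence $(Y,\sum b_i\dv w_i)$ is a cone with quotient pair $(S,\Delta)$.

\begin{proposition}\label{terminal}
In the situation of \ref{constr}, one of the following holds.
\begin{enumerate}
\item The cone $Y$ is related as in {\rm(A)} to a cone $U$, where $U$ is $\CC^3$ or a hypersurface in $\CC^4$ with an isolated compound Du Val point, and $T$ acts diagonally.
\item Some model of $S$ has a $\PP^1$-fibration on whose general fibre the coefficients of the crepant boundary have the form $1-1/e$ or $1-(1-b_i)/e$, with $e\in\ZZ_{>0}$. The second form occurs.
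\end{enumerate}
\end{proposition}
\begin{proof}
By (B), the pair $(Y,\Delta_Y)$ is lc, and its only lc place is $v$. As $v(w_i)>0$, the variety $Y$ is klt. As $K_Y$ is Cartier, $Y$ is canonical. Take a $T$-equivariant resolution and run the $T$-equivariant MMP over $Y$. We obtain a crepant morphism $Y'\to Y$ with $Y'$ Gorenstein and terminal. By Reid's theorem, the singular points of $Y'$ are isolated compound Du Val points; in particular they are hypersurface double points \cite{Reid}, \cite[5.38]{KM}.

Let $Z$ be the centre of $v$ on $Y'$. The log discrepancy of $v$ with respect to $Y$ is $\deg\Omega=\sum b_i\deg w_i$. This is not 1, because $1/2<b_i<1$. So $Z$ is not a divisor. By Sumihiro's theorem, $Y'$ is covered by $T^0$-invariant affine open sets. On such a set meeting $Z$, the valuation $v$ is nonnegative, and on homogeneous functions it equals the degree. So the coordinate ring is nonnegatively graded, and its positive part is the ideal of $Z$.

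Suppose that $Z$ is a point. It is fixed by $T$, so it has a $T$-invariant affine neighbourhood $U$. Semi-invariant lifts of a basis of the cotangent space at $Z$ generate $\mathcal O(U)$. They embed $U$ into $\CC^3$ or $\CC^4$. By (B), $U$ is a cone, and we are in case (1).

Suppose that $Z$ is a curve. Since $Y'$ is smooth at its general point, an invariant open set of $Y'$ has the form $Z^\circ\times\CC^2$, where $Z^\circ\subset Z$ is open and $T^0$ acts on $\CC^2$ with positive weights. Thus $S$ is birationally fibred over $Z/T$ in finite quotients of weighted projective lines. The $w_i$ have positive degree, so each of them vanishes along a curve in the general $\CC^2$. Every coefficient of $\sum b_i\dv w_i$ on $Y'$ is one of the $b_i$, because the pair is lc and $b_i>1/2$. The formula for the coefficients of a quotient now gives case (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
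Assume first that some divisor $C$ has discrepancy $-t\le-1/2$. If $-(K_X+D)$ is not big, we can choose $t>1/2$. Then Proposition \ref{mmp} gives $b>1/2$. If $Z$ is a point, apply Proposition \ref{terminal}, taking as the $C_i$ the curve $C$ and all components with nonstandard coefficients. Its first alternative is case (1). In its second alternative, and also when $Z$ is a curve, we have a $\PP^1$-fibration. The nonzero coefficients on its general fibre lie in $[1/2,1)$, one of them is greater than $1/2$, and their sum is 2. So there are exactly three of them. This is case (2).

It remains to treat the case where $D=0$, the divisor $-K_X$ is nef and big, and all discrepancies are greater than $-1/2$. Let $\pi\colon W\to X$ be the minimal resolution, and write $\pi^*K_X=K_W+\Gamma$. The coefficients of $\Gamma$ are less than $1/2$. So the exceptional curves are $(-2)$-curves and pairwise disjoint $(-3)$-curves. Let $E$ be the sum of the $(-3)$-curves, and let $r$ be their number.

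We have $-K_W=K_W+2\Gamma-2\pi^*K_X$. By Kawamata--Viehweg vanishing, $h^0(-K_W)=1+K_W^2$. This number is 0 by exceptionality. Then $0<K_X^2=-1+K_W\cdot\Gamma$ gives $r\ge3$. Finally,
$$\chi(-2K_W-E)=1+3K_W^2+r=r-2>0,\qquad h^0(3K_W+E)=0.$$
So $|-2K_X|$ has a member, and half of it is the complement in case (3).

For the converse, lower all the $b_i$ by a small number $\eta$. On the quotient, $\Delta$ becomes $\Delta-\eta A$, where $A$ is effective and ample. The lc thresholds with respect to $(S,\Delta)$ of the effective divisors $\QQ$-linearly equivalent to $A$ have a positive lower bound. Hence $(S,\Delta-\eta A)$ is exceptional for small $\eta$.
\end{proof}

\subsection{} {\it Start of the proof of Theorem \ref{main}.}
Apply Proposition \ref{mmp} to a divisor of discrepancy less than $-5/6$. By Lemma \ref{line}, $Z$ is a point. So $(X,D^+)$ is crepant to a pair $(S,\Delta)$ as in \ref{constr}, where $C_1,\dots,C_k$ are all the large components. We treat $k\ge2$ in \S4, and $k=1$ in \S\S5--6.

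\section{\bf Case of several large components}

Let $k\ge2$, put $\ep_i=1-b_i$, and let $C_1$ have the smallest degree. Put
$$\ep'=\ep_2+\ep_1\frac{\deg C_1}{\deg C_2}<\frac13.$$
Then
$$K_S+C_1+(1-\ep')C_2+\sum_{i\ge3}b_iC_i+B\equiv0,$$
and this pair is lc by Lemma \ref{local}. Apply adjunction to the normalization of $C_1$. The different is nonzero, so the curve is rational and the coefficients have sum 2. By \eqref{diff}, each point of $C_1\cap C_2$ contributes more than $2/3$, and each point of $C_1\cap C_i$ with $i\ge3$ contributes more than $5/6$. So there are one or two such points in total. All other coefficients are standard.

{\it Two points.} The other coefficients have a sum in $(0,2/3)$. So there is only one of them, and it is $1/2$. By \eqref{diff}, this forces $k=2$, $\ep'=1/4$, and $r=1$ at both points.

{\it One point.} Then $k=2$, and the other coefficients have sum $1+\ep'/r\in(1,4/3)$. So they are $\frac12$ and $1-\frac1m$, with $m=3,4$ or $5$. Hence $\ep'/r\ge1/6$ and $r=1$.

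In both cases no coefficient equals 1. Thus $C_1$ defines a smooth orbifold curve $\cC\subset\cS$ of genus 0, and $C_2$ meets it transversally at ordinary points.

Put $u=w_1$ and $w=w_2$. For every $L\in\Pic\cS$, either $L-K_\cS$ or $-L$ is ample, so $H^1(\cS,L)=0$. Therefore
$$R/(u)=\bigoplus_{L\in\Lambda}H^0(\cC,L).$$
The map $\Lambda\to\Pic\cC$ is injective, because a class in the kernel is numerically trivial and has a nonzero section.

The Cox ring of $\cC$ is $\CC[x,y]$. In the case of one point, $x$ and $y$ vanish at the orbifold points $P$ and $Q$, and $\Pic\cC=\langle P,Q\mid2P=mQ\rangle$. After scaling, $w=-(x^2+y^m)$ on $\cC$. In the case of two points, $\Pic\cC=\ZZ$ and the variables have degrees 2 and 1. After a change of variables, $w=-(x^2+y^4)$ on $\cC$.

By adjunction, $\Lambda$ contains the class of $xy$, and it also contains the class of $w$. These classes generate $\Pic\cC$, except in the case of one point with $m=4$, where they generate a subgroup of index 2. If $\Lambda=\Pic\cC$, then $R/(u)$ is defined by $x^2+y^m+w=0$, with $m=4$ in the case of two points. Otherwise $R/(u)$ is generated by $x'=xy$, $y'=y^2$ and $w$, with the relation $x'^2+y'^3+wy'=0$. The group $\Lambda$ is $\ZZ$, unless it is the whole group $\langle P,Q\mid2P=4Q\rangle\simeq\ZZ\oplus\ZZ/2$.

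Lifting the generators and the relation to $R$, we obtain the equations of Table 2. The relations in its last column are condition (2) of Definition \ref{cone}. Together with $\ep_i<1/6$ and $l\le\deg w$, they leave the listed values of $l$, and also $l=5$ in the first row. For $l=5$ we have $h=0$. Then $\{w=0\}$ has cusps along the $u$-axis, contrary to Lemma \ref{local}. So we obtain case 3).

\section{\bf Case of one large component: passing to a hypersurface}

We call a 2-form {\it regular} if it is regular on a smooth projective model.

\begin{lemma}\label{regular}
Let $(f,G)$ satisfy conditions $(1)$--$(3)$ of Definition \ref{adm}, and let $\omega=\operatorname{Res}\,(dx\wedge dy\wedge dz/f)$. The following are equivalent: the form $\omega$ is regular; $(Y_f,\Delta_f)$ is a cone; condition $(4)$ holds.
\end{lemma}
\begin{proof}
Put $b=1-a/n$. The residue form $\Omega$ on $Y_f$ has degree $n-a$. Under the map $M\times\CC^*\to Y_f$, the form $\Omega/w^b$ pulls back to a constant multiple of $\omega\wedge d\tau/\tau$. If $\omega$ is regular, then (B) holds. So $\Omega$ has no poles on the normalization, which means that the hypersurface $Y_f$ is normal. Moreover, $(Y_f,\Delta_f)$ is klt outside the origin. Conversely, for a cone $\omega$ is regular by (C).

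Normality and the klt condition outside the origin can be checked on the slices $w=1$, $x=1$, $y=1$ and $z=1$. On the slice $w=1$ they mean that $M$ has Du Val singularities. Let $V$ be one of the other slices. If $(V,b\dv w)$ is klt, then $(V,\dv w)$ is lc by Lemma \ref{local}, so the Cartier curve $\{w=0\}$ is nodal. Conversely, assume condition (4). Along this curve, $V$ is smooth or has a local equation $st=h(w)$, where $h\ne0$ because $M$ is normal. Then $(V,b\dv w)$ is klt.
\end{proof}

Now let $k=1$, and write $C,b,w$ for $C_1,b_1,w_1$. Put $n=\deg w$ and $n-a=\deg\Omega$. Then $b=1-a/n$, so $n>6a>0$. Since $K_\cS$ and $C$ generate $\Lambda$, we have $\gcd(a,n)=1$. The group $G$ from (C) is dual to $\Lambda/\ZZ C$. So it is cyclic, and $G\cap T^0=\mu_n$.

The fibre $\{w=1\}\subset Y$ is the cyclic cover of $\cS\setminus C$ defined by the canonical class. This class has order exactly $|G|$ in $\Pic\cS/\ZZ C$, so the fibre is irreducible. The group $T^0$ permutes the nonzero fibres of $w$ transitively. Hence a map as in (A) induces a birational map between the fibres $w=1$.

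By Lemma \ref{line}, the first alternative of Proposition \ref{terminal} holds. Let $U$ be the cone it provides.

\begin{proposition}\label{hyper}
The pair $(S,\Delta)$ is crepant to the quotient pair of the cone of an admissible pair $(f,G)$.
\end{proposition}

If $U=\CC^3$, take $f=w-1$. Suppose that $U=\{\varphi=0\}\subset\CC^4$ is singular. If $w$ has a linear term, choose it as a coordinate and take $f=\varphi(x,y,z,1)$. In both cases Lemma \ref{regular} applies.

In the remaining case $w=\psi|_U$, where $\psi$ is a $G$-invariant quasihomogeneous polynomial without linear terms. We shall eliminate a variable.

\begin{lemma}\label{linear}
In suitable $T$-semi-invariant coordinates, both $\varphi$ and $\psi$ have degree at most one in the same variable.
\end{lemma}
\begin{proof}
By inversion of adjunction, $(\CC^4,U+b\dv\psi)$ is lc. So $2+b\mult\psi\le4$, and $\psi$ has a quadratic term. So does $\varphi$. By Lemma \ref{local}, applied to slices, $(U,\dv\psi)$ is lc outside the origin. Hence $(\CC^4,\dv(\varphi\psi))$ is lc near $U\setminus0$. This gives
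\begin{equation}\label{star}
\nu(\varphi)+\nu(\psi)\le\nu_1+\nu_2+\nu_3+\nu_4
\end{equation}
for every monomial valuation $\nu=(\nu_1,\dots,\nu_4)$ whose centre meets $U\setminus0$.

Let $x_1,\dots,x_4$ have weights $p_1\ge\dots\ge p_4$. Both polynomials have weighted degree at most $2p_1$. If neither contains $x_1^2$, we take the variable $x_1$. Otherwise write $\{\varphi,\psi\}=\{\chi,\chi'\}$ with $x_1^2\in\chi$. Rescale all degrees so that $\deg\chi=1$, and put $e=\deg\chi'\le1$. Then $p_1=1/2$, and
\begin{equation}\label{aa}
0<a=\tfrac12+e-p_2-p_3-p_4<\tfrac16.
\end{equation}
By \eqref{star}, $x_4^2$ does not divide $\chi'$. So $e\ge p_3+p_4$.

{\it Step 1: $p_4\le1/3$.} Otherwise $\varphi$ and $\psi$ are quadratic forms. Then $(U,\dv\psi)$ is the usual cone over a smooth quadric with a nodal anticanonical curve, so it is lc. But $v$ has log discrepancy $-a$ with respect to this pair.

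Now \eqref{aa} gives $e<p_2+p_3$. In particular, $\chi'$ has degree at most one in $x_1,x_2$ jointly.

{\it Step 2: $p_3>1/3$.} Otherwise $e<p_2+p_4$ by \eqref{aa}, so $\chi'\in\CC[x_3,x_4]$. The valuation $(0,0,p_3,p_4)$ gives $e\le p_3+p_4$. Thus $a=\frac12-p_2$, and $1/3<p_2<1/2$. So $x_1^2$ is the only monomial of $\chi$ in $x_1,x_2$ alone. Then $\nu=(1,0,2,2)$ violates \eqref{star}.

It follows that $\chi|_{x_4=0}$ is a quadratic form in the variables of weight $1/2$.

{\it Step 3: $x_3^2\in\chi'$.} Otherwise $x_4$ divides $\chi'$, because $e<p_2+p_3$ and $3p_3>1$. A quadratic term of $\chi'$ is then $x_ix_4$ with $i\le3$. If $p_2<1/2$, the valuation $(1,0,0,2)$ violates \eqref{star}. If $p_2=1/2$, then $a=p_i-p_3>0$, so $p_i=1/2>p_3$. The polynomial $\chi'/x_4$ has degree $1/2$ and contains no power of $x_3$. Then $\nu=(1,1,0,2)$ has $\nu(\chi)=2$ and $\nu(\chi')\ge3$, which violates \eqref{star}.

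{\it Step 4.} We now have $e=2p_3$, and \eqref{aa} gives $p_2+p_4>2/3$. So $2p_2+p_4>1$. Unless $x_2^2\in\chi$, we can take the variable $x_2$.

Suppose that $x_2^2\in\chi$. Then $p_1=p_2$, and the character of $G$ on $x_1/x_2$ has order at most 2 and is trivial on $\mu_n$. The invariant polynomial $\psi$ contains $x_j^2$, with $j=1$ or $3$. The character on $x_j$ has order 2, and it is nontrivial on $\mu_n$ because the weight of $x_j$ is half that of $w$. A cyclic group has at most one character of order 2. So $x_1/x_2$ is $T$-invariant, and any linear change of $x_1,x_2$ is allowed. Such a change removes $x_2^2$ from $\chi$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{hyper}]
Write $\varphi=sl+q$ and $\psi=sl'+q'$, where $s$ is the variable from Lemma \ref{linear} and $l,q,l',q'\in\CC[x,y,z]$. The singularity of $U$ is isolated, so $l\ne0$. The projection $U\to\CC^3$ is birational, and up to a constant
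$$\Omega=\frac{dx\wedge dy\wedge dz}{l},\qquad w=\frac{f_0}{l},\quad\text{where }f_0=lq'-l'q.$$

Consider an irreducible factor of $l$ of multiplicity $i$, and let $w$ have order $-j$ along it. Then $j\le i$. By (B) we have $1-i+bj>0$, so $j=i$. Thus $f_0$ and $l$ are coprime.

Consequently $f=f_0-l$ defines the closure of the fibre $w=1$. It is irreducible, and its residue form is $\omega$. The degrees of $f_0$ and $l$ differ by $n$, and the formula for $\Omega$ shows that $a$ is unchanged. We conclude by (C) and Lemma \ref{regular}.
\end{proof}

\section{\bf Case of one large component: the weights}

Let $(f,G)$ be admissible. By (C) and Lemma \ref{regular}, we may make any $G$-equivariant birational substitution that preserves $\omega$ and conditions (1)--(3) of Definition \ref{adm}.

We may also divide the weights by their greatest common divisor $c$. Indeed, $c$ divides $d$ and $a$, so it is prime to $n$. Hence $f_j=0$ unless $c$ divides $j$, and the pair stays admissible with the same $n$.

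Since $\omega$ is regular, $M$ is not uniruled.

\begin{lemma}\label{weier}
Suppose that $f$ has degree at most $3$ in $x,y$, and that the coefficient of $x^3$ or of $y^3$, as a polynomial in $z$, is zero. Then we are in case {\rm 1)}, up to such a substitution.
\end{lemma}
\begin{proof}
The equation $F=\sum w^jf_j=0$ defines a plane curve over $\CC(z,w)$. Its closure is a smooth cubic, because $M$ is not uniruled. It passes through a coordinate point $O$ at infinity, and this point is fixed by $T$.

There is a unique isomorphism of this cubic onto a curve $x'^2+y'^3+Ay'+B=0$ that sends $O$ to infinity and $dy/F_x$ to $dy'/2x'$. Up to numerical factors, $A$ and $B$ are the classical invariants $c_4$ and $c_6$ of the cubic, which are polynomials in its coefficients \cite{Fis}. So $A,B\in\CC[z,w]$.

Put $m=p_3$ and $k=a+m$. The form $dy/F_x$ is semi-invariant of degree $-k$. By uniqueness, $x',y',A,B$ are semi-invariant of degrees $3k,2k,4k,6k$. Setting $w=1$ gives the required substitution, with the same $a$ and $n$.

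Make the weights coprime. Then $\gcd(k,m)=\gcd(a,m)=1$. The new $f_0$ is nodal, so it is not $x^2+y^3$. Hence $m$ divides $4k$ or $6k$, and $m\in\{1,2,3,4,6\}$. The new surface has Du Val singularities, so $A$ contains $z^{4-j}$ with $1\le j\le4$, or $B$ contains $z^{6-j}$ with $1\le j\le6$. The degree of the corresponding monomial of $f$ is $d-(4a+jm)$ or $d-(6a+jm)$. This gives the condition on $n$.
\end{proof}

Rescale the degrees so that $d=1$. Let $\alpha\ge\beta\ge\gamma$ be the weights of $x,y,z$, and put $\sigma=\alpha+\beta+\gamma=1-a$. As $M$ is not uniruled, we have $f\ne f_0$ and $\deg_xf\ge2$. Hence
$$5/6<\sigma<1,\qquad\alpha\le1/2,\qquad\beta>1/6.$$
The inequality $n>6a$ gives the following rule:
\begin{equation}\label{top}
\text{every monomial of $f$ of degree at least $6\sigma-5$ lies in $f_0$.}
\end{equation}

{\bf A).} {\it Suppose that $f$ has degree at most $3$ in $x,y$.} By Lemma \ref{weier}, we may assume that the coefficients of $x^3$ and $y^3$ are nonzero. Then $\alpha\le1/3$ and $\beta+\gamma>1/2$. So $3\beta+\gamma>1$, and both coefficients are constant. Since $3\beta\ge12\beta-3\ge6\sigma-5$, rule \eqref{top} gives $\alpha=\beta=1/3$. Thus $1/6<\gamma<1/3$.

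As $f_0$ is nodal, it contains some $x^iy^jz^k$ with $i+j\le2$. Therefore $\gamma=\frac14,\frac29$ or $\frac15$. These are the weights in the first block of Table 1.

\smallskip
{\bf B).} {\it Suppose that $f$ has degree at least $4$ in $x,y$.} We reduce to an equation $x^2+g(y,z)$. Since $\alpha+3\beta\ge\sigma+\beta>1$, a monomial of degree at least 4 in $x,y$ has the form $y^jz^k$. So $\beta\le1/4$ and $\alpha>1/3$, and $f$ is quadratic in $x$.

Suppose that some monomial of $f$ is divisible by $x^2y$. Then $\alpha+\beta\le(1+\beta)/2\le5/8$. So $5/24<\gamma\le1/4$, and
$$6\sigma-5\le6\gamma-5/4\le\gamma.$$
By \eqref{top}, $f-f_0$ is constant. Since $5\gamma>1$ and $\alpha+\sigma>1$, the two monomials under consideration are $y^4$ and $x^2y$. So $\beta=1/4$ and $\alpha=3/8$. A monomial $x^iy^jz^k\in f_0$ with $i+j\le2$ gives $\gamma=(8-3i-2j)/8k$, and the only such number in $(5/24,1/4]$ is $1/4$. Thus the coefficient of $x^2$ is a semi-invariant linear form in $y,z$. We take it as the new coordinate $z$.

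So we may assume that $f=P(z)x^2+Q(y,z)x+Q'(y,z)$. Since $2\alpha\ge6\alpha-2\ge6\sigma-5$, rule \eqref{top} shows that $P$ is a monomial, say $P=z^k$. Put $x'=z^kx+Q/2$. The equation becomes
$$x'^2+z^kQ'-Q^2/4=0.$$
This substitution preserves $\omega=dy\wedge dz/f_x$, the integers $a$ and $n$, and conditions (1)--(3).

\smallskip
{\bf C).} {\it Suppose that $f=x^2+g(y,z)$.} Normalize $d=1$ again. Then $\alpha=1/2$ and $1/3<\beta+\gamma<1/2$. If $\deg_yg\le3$, Lemma \ref{weier} applies. Otherwise $g$ contains $y^jz^k$ with $j\ge4$. Here $j+k\le5$, because $3(\beta+\gamma)>1$. This monomial lies in $f_0$, because $4\beta\ge12\beta-2\ge6\sigma-5$. So $f_0$ contains $y^4$, $y^4z$ or $y^5$.

As $f_0$ is nodal, it also contains some $y^iz^r$ with $i\le2$. The two monomials determine the weights:
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|l|}
\hline
& $\beta$ & $\gamma$ & range of $\gamma$ & values of $\gamma$\\
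\hline
$y^4$ & $\frac14$ & $\frac{4-i}{4r}$ & $(\frac1{12},\frac14)$ & $\frac15,\frac16,\dots,\frac1{11},\frac3{16},\frac3{20},\frac3{28},\frac3{32}$\\
$y^4z$ & $\frac{1-\gamma}4$ & $\frac{4-i}{4r-i}$ & $(\frac19,\frac15]$ & $\frac15,\frac16,\frac17,\frac18,\frac3{19},\frac3{23}$\\
$y^5$ & $\frac15$ & $\frac{5-i}{5r}$ & $(\frac2{15},\frac15]$ & $\frac15,\frac16,\frac17,\frac4{25},\frac3{20}$\\
\hline
\end{tabular}
\end{center}
In coprime integers, these are the weights in the last three blocks of Table 1, together with $(7,3,2;14)$.

\smallskip
{\bf D).} {\it The values of $n$.} We return to coprime integer weights. Since $f\ne f_0$, the number $n$ divides $d-\deg\mu$ for some monomial $\mu$ of degree less than $d-6a$. Also $n>6a$ and $\gcd(a,n)=1$. These conditions give the column $n$ of Table 1. For example, for $(14,7,4;28)$ we have $a=3$. The monomials $1,z,y,z^2$ give $28,24,21,20$, and only 28 and 20 are prime to 3. For $(7,3,2;14)$ we have $a=2$, and the only candidate $n=14$ is excluded. So we obtain case 2).

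\smallskip
{\bf E).} {\it Existence.} In cases 1) and 2) take $G=\mu_n$.

In case 1) take $f=x^2+y^3+\mu_0+\mu_1$. Here $\mu_0=z^{6k/m}$ if $m\ne4$, and $\mu_0=yz^k$ if $m=4$. The monomial $\mu_1$ is $yz^{4-j}$ or $z^{6-j}$, according to the number that $n$ divides. Then $f_0$ has an isolated singularity. The discriminant is nonzero, and at no point do $A$ and $B$ vanish to orders at least 4 and 6 simultaneously. So $M$ has Du Val singularities.

In case 2) add to the displayed $f_0$ a monomial of degree $d-n$. In the first block of Table 1 take $1$, $z$ or $x$; then $M$ is smooth. In the other blocks take one of $1,y,z,y^2,yz,z^2,z^3,yz^2$. Then $f=x^2+g$, where $g$ has three monomials with affinely independent exponents. So the curve $g=0$ is smooth off the axes. On the axes it has at worst nodes away from the origin, and at worst a point of type $A_r$, $D_5$ or $E_6$ at the origin.

In case 3) take as $uh$ a power of $u$ if $l$ divides the degree of the equation, and take $uy$ otherwise. Outside the origin, the hypersurface is then smooth along $\{uw=0\}$, this divisor has normal crossings, and the only other singularities are transversally of type $A_1$.

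In all cases the quotient pair is a CY pair. It is its own unique $\QQ$-complement, so it is exceptional. By Definition \ref{cone}, its coefficients are standard or large, and large ones occur. Theorem \ref{main} is proved.\qed

\end{document}
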